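\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmpl}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\capa}{cap}
\newcommand{\Brsa}{\Br^{\mathrm{sa}}}
\newcommand{\nuc}[1]{\mathfrak{N}(#1)}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\nn}{\mathbf{n}}

\begin{document}

\title{The Structure of the Semiassociative Brauer Monoid}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{17A60, 16K50, 12G05}

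\begin{abstract}
Semiassociative algebras are the forms of skew matrix algebras. Modulo skew matrices they form a monoid, whose group of units is the Brauer group. We determine this monoid over every field, in terms of Galois cohomology. Its quotient by the Brauer group is a Krull monoid with class group $H^3(F,\Gm)$, every non-unit has infinite order, and every class has a unique member of minimal degree. The proofs rest on a unique factorization theorem for tensor products of skew matrix algebras.
\end{abstract}

\maketitle

\section{Introduction}

Two facts make the Brauer group of a field manageable: every class has a unique smallest member, and the group itself is a cohomology group. The purpose of this paper is to prove counterparts of both facts for a nonassociative extension of the Brauer group.

Blachar, Haile, Matzri, Rein and Vishne \cite{BHMRV} call a central $F$-algebra of dimension $n^2$ \textbf{semiassociative} if its nucleus contains an $n$-dimensional \'etale algebra $K$ such that $K\otimes K$ acts faithfully by left and right multiplication. Examples include central simple algebras and the nonassociative quaternion algebras studied by Waterhouse \cite{Wat}. They show that semiassociative algebras are the forms of skew matrix algebras, and define the \textbf{semiassociative Brauer monoid} $\Brsa(F)$ by setting $A\sim A'$ when $A\otimes B\cong A'\otimes B'$ for skew matrix $F$-algebras $B,B'$. Their main theorem on this monoid is that its invertible elements are those of $\Br(F)$ \cite[Theorem~19.1]{BHMRV}. Pumpl\"un \cite{Pum} went on to study the classes of nonassociative cyclic algebras, obtaining elements of infinite order, and considered the cases of the real and the finite fields. As far as we know, $\Brsa(F)$ has not been determined for any field over which it is nontrivial.

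\medskip

Let $k$ be the separable closure of $F$, and $\Gamma=\Gal(k/F)$. We write $\Br(F)=H^2(\Gamma,k^\times)$ and $H^3(F,\Gm)=H^3(\Gamma,k^\times)$ additively. For a finitely generated discrete $\Gamma$-module $L$ and $\xi\in H^2(\Gamma,L)$, put
$$S(L,\xi)=\{\chi_*(\xi) : \chi\in\Hom_\Gamma(L,k^\times)\}\subseteq\Br(F).$$
A subgroup of $\Br(F)$ is \textbf{admissible} if it contains with finite index some $S(L,\xi)$, where $L$ is a lattice. Finite subgroups are admissible (take $L=0$), and so is a sum of two admissible subgroups.

Let $\kappa=\max(|F|,\aleph_0)$. Take a set $\PP$, and label each $p\in\PP$ by a class $t_p\in H^3(F,\Gm)$ and an admissible subgroup $S_p$, so that every possible label $(t,S)$ is used exactly $\kappa$ times. Writing $\mathbb{N}^{(\PP)}$ for the free commutative monoid on $\PP$, define
\begin{equation}\label{HS}
\HH=\Big\{\nn\in\mathbb{N}^{(\PP)} : \sum n_pt_p=0\Big\},\qquad S_\nn=\sum_{n_p>0}S_p .
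\end{equation}

\begin{thm}\label{main}
If $F$ is separably closed, then $\Brsa(F)$ is trivial. For every other field,
$$\Brsa(F)\ \cong\ \coprod_{\nn\in\HH}\Br(F)/S_\nn,$$
with multiplication $(\nn,\alpha)(\nn',\alpha')=(\nn+\nn',\alpha+\alpha')$. The component $\nn=0$ consists of the classes of central simple algebras.
\end{thm}

This contains the description of the units. It also shows that the identity is the only idempotent, so that every subsemigroup which is a group lies in $\Br(F)$. Over finite, local and global fields it gives a presentation of the monoid. For instance, $\Brsa(\mathbb{F}_q)$ is free commutative of countably infinite rank.

Our second theorem was proved in \cite[Section~18]{BHMRV} for the classes lying in $\Br(F)$. Call a semiassociative algebra \textbf{minimal} if it is not the tensor product of a semiassociative algebra and a skew matrix algebra of degree greater than $1$.

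\begin{thm}\label{under}
Every semiassociative $F$-algebra is isomorphic to $A_0\otimes B$, where $A_0$ is minimal and $B$ is a skew matrix algebra. Both factors are unique up to isomorphism, and two algebras are equivalent if and only if their minimal factors are isomorphic.
\end{thm}

\medskip

Following the preliminaries, the paper is divided into three parts. Part~\ref{P1} proves unique factorization for skew matrix algebras, in a form which also describes the isomorphisms between products. The model is the theorem of Sabidussi and Vizing on Cartesian products of graphs, and we borrow from its proof the use of layers, boxes and squares \cite[Chapter~6]{HIK}. Unique tensor factorization is known for several classes of associative algebras, by work of Horst \cite{Ho}, N\"usken \cite{Nu} and Sakurai \cite{Sa}. Our main tool is Lemma~\ref{box}, which does not require associativity.

Part~\ref{P2} brings in the Galois group. The prime factors of $k\otimes A$, even when grouped into Galois orbits, need not descend to $F$. They carry only an action of $\Gamma$ modulo inner automorphisms, like the normal algebras of Teichm\"uller and Eilenberg--MacLane \cite{EM2}, whose obstruction theory we adapt. This is the source of $H^3(F,\Gm)$.

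In Part~\ref{P3} we find which pairs $(t,S)$ are attached to the factors, and how often. This completes the proof of Theorem~\ref{main}, and we end with its consequences.

\section{Preliminaries}\label{sec:prelim}

Algebras are unital and finite dimensional. The \textbf{nucleus} $\nuc{A}$ is the associative subalgebra of elements which associate with any two elements of $A$, in all three positions. Its quotient by the radical is denoted $\sigma(A)$, and the simple components of $\sigma(A)$ are the \textbf{atoms} of $A$.

A \textbf{skew set} on a finite nonempty set $X$ is a scalar function $c$ on $X^3$ with $c(x,x,y)=c(x,y,y)=1$. Zero values are allowed. The corresponding \textbf{skew matrix algebra}, of degree $|X|$, has basis $e_{xy}$, with
$$e_{xy}e_{yz}=c(x,y,z)e_{xz}$$
and all other products zero. We use the same name for any algebra isomorphic to one of these. Rescaling the basis replaces $c$ by an \textbf{equivalent} skew set $c\cdot\delta\gamma$, where $\gamma$ is nowhere zero, $\gamma(x,x)=1$, and $\delta\gamma(x,y,z)=\gamma(x,y)\gamma(y,z)\gamma(x,z)^{-1}$. The tensor product of algebras corresponds to the product $c\otimes c'$ on $X\times X'$.

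We use the following facts from \cite{BHMRV}; numbers refer to the arXiv version.
\begin{enumerate}
\item The nucleus commutes with tensor products and with scalar extension (Section~2).
\item A skew matrix algebra is central. Its nucleus contains the $e_{xx}$ and is spanned by matrix units, and its atoms are matrix algebras over the base field (Sections~6, 10 and~11).
\item An $F$-algebra $A$ is semiassociative if and only if $k\otimes A$ is a skew matrix algebra, $k$ being the separable closure (Theorem~7.1 and Section~12). Theorem~7.1 assumes an infinite base field, but it may be applied to $k\otimes A$.
\item For semiassociative algebras, $\sigma(A)$ is separable and $\sigma(A\otimes B)\cong\sigma(A)\otimes\sigma(B)$ (Theorem~12.3 and Proposition~13.5).
\end{enumerate}

A unit $v$ of the nucleus defines an \textbf{inner} automorphism $\Inn(v)\colon a\mapsto vav^{-1}$. In a central algebra, $\Inn(v)$ determines $v$ up to a scalar. We write $\psi\equiv\psi'$ if two isomorphisms differ by an inner automorphism. In a skew matrix algebra the $e_{xx}$ form a complete system of orthogonal primitive idempotents of the nucleus. By the Krull--Schmidt theorem, any other such system is conjugate to this one, up to order.

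\part{Factorization of skew matrices}\label{P1}

In this part $k$ may be any field. We first reduce isomorphisms of skew matrix algebras over $k$ to maps of index sets, and then compare two product decompositions of one index set.

\section{Basic skew sets}

Write $x\approx y$ if $e_{xy}$ and $e_{yx}$ are in the nucleus $N$ and $c(x,y,x)\neq0$. In this case $c(y,x,y)=c(x,y,x)$, as is seen from $e_{xy}e_{yx}e_{xy}$. Thus $x\approx y$ means that $e_{xx}N\cong e_{yy}N$, and $\approx$ is an equivalence relation. A skew set is \textbf{basic} if $\approx$ is equality. Since the nucleus is multiplicative, $c\otimes c'$ is basic if and only if $c$ and $c'$ are.

Given a basic skew set $c$ on $X$ and positive integer \textbf{weights} $m(x)$, let
$$M(X,c,m)=\bigoplus_{x,y}\Mat_{m(x)\times m(y)}(k)\,e_{xy}.$$
This is the skew matrix algebra in which each index $x$ is repeated $m(x)$ times. The repetitions of an index form an $\approx$-class. Tensor products correspond to products of both skew sets and weights. (This involves numbering the repetitions, and a change of numbering is an inner automorphism.)

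Let $g$ be an automorphism of $k$. A $g$-semilinear isomorphism $M(X,c,m)\to M(X',c',m')$ is \textbf{monomial} if it has the form
$$Ze_{xy}\mapsto\gamma(x,y)\,g(Z)\,e_{\pi x,\pi y},$$
where $\pi\colon X\to X'$ is a bijection preserving weights. Such a map is multiplicative exactly when $g(c(x,y,z))=\delta\gamma(x,y,z)\,c'(\pi x,\pi y,\pi z)$. A $k$-linear monomial automorphism with $\pi=1$ is \textbf{diagonal}.

\begin{lem}\label{monomial}
\begin{enumerate}
\item Every skew matrix algebra is isomorphic to some $M(X,c,m)$.
\item Modulo inner automorphisms, every semilinear isomorphism between such algebras is monomial, with a uniquely determined $\pi$.
\item A linear monomial automorphism is inner if and only if it is diagonal and $\gamma(x,y)=\epsilon(x)/\epsilon(y)$ for some $\epsilon\colon X\to k^\times$. It is then induced by $\sum\epsilon(x)e_{xx}$.
\end{enumerate}
\end{lem}

\begin{proof}
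(1) Let $X$ be a set of representatives for $\approx$, and $m$ the sizes of the classes. For $i\approx x\in X$, choose nuclear elements $p_i\in ke_{ix}$ and $q_i\in ke_{xi}$ with $p_iq_i=e_{ii}$ and $q_ip_i=e_{xx}$. The elements $p_ie_{xy}q_j$ form a basis, and
$$(p_ie_{xy}q_j)(p_je_{yz}q_l)=c(x,y,z)\,p_ie_{xz}q_l .$$

(2) Let $E_{ij}$ denote the ordinary matrix units. An isomorphism induces a bijection $\pi$ of the isomorphism classes of primitive idempotents of the nuclei. It preserves their multiplicities, and inner automorphisms do not affect it. By Krull--Schmidt we may assume that $E_{ii}e_{xx}\mapsto E_{ii}e_{\pi x,\pi x}$. After conjugating by a diagonal unit, we also have $E_{i1}e_{xx}\mapsto E_{i1}e_{\pi x,\pi x}$, and hence the same for all $E_{ij}$. Now $E_{11}e_{xy}$ goes to a multiple of $E_{11}e_{\pi x,\pi y}$, and multiplying by the $E_{i1}e_{xx}$ and $E_{1j}e_{yy}$ shows that the map is monomial.

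(3) If $\Inn(v)$ is monomial then $\pi=1$. So $v$ commutes with all the $E_{ij}e_{xx}$, which forces $v=\sum\epsilon(x)e_{xx}$. The converse is clear.
\end{proof}

\section{Unique factorization}

A skew matrix algebra is \textbf{prime} if it is neither a standard matrix algebra nor a tensor product of two skew matrix algebras of degree greater than $1$. (This is unrelated to prime rings.) By Lemma~\ref{monomial}, $M(X,c,m)$ is prime if and only if $|X|\geq2$, $\gcd(m)=1$, and there is no identification $X=Y\times Z$, with $|Y|,|Z|\geq 2$, for which $c$ is equivalent to a product and $m$ is a product. By induction on the degree, every skew matrix algebra is a tensor product of some $\Mat_d(k)$ and primes.

\subsection{Layers are boxes}
A \textbf{layer} in a product of sets is a subset obtained by fixing all coordinates but one, and the free coordinate is its \textbf{direction}.

\begin{lem}\label{box}
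Let $c$ be a basic skew set on $X=Y\times Z=U\times V$, equivalent both to $c_Y\otimes c_Z$ and to $c_U\otimes c_V$. Then every layer $Y\times\{z\}$ has the form $U_0\times V_0$.
\end{lem}

\begin{proof}
Call a quadruple $(x,y,s,t)$ \textbf{balanced} if
$$c(x,y,s)c(x,s,t)=c(x,y,t)c(y,s,t),$$
and call the common product its \textbf{value}. Being balanced is invariant under equivalence, as is the vanishing of a given entry of $c$. The unit $e_{xy}$ is nuclear if and only if all quadruples in which $x$ is immediately followed by $y$ are balanced. We use two rules.
\begin{itemize}
\item A quadruple with two equal consecutive entries is balanced. Its value is $c$ of the triple left when one of the two is deleted.
\item In a product, a quadruple with balanced components is balanced. If a quadruple is balanced, and one component is balanced with nonzero value, then the other component is balanced.
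\end{itemize}

Subscripts denote coordinates. Let $x_Z=y_Z$, and define $w$ by $w_U=y_U$ and $w_V=x_V$. It suffices to show that $w_Z=x_Z$. Computing in $U\times V$ gives $c(x,w,y)\neq0$, so that
$$c_Y(x_Y,w_Y,y_Y)\neq0\qquad\text{and}\qquad c_Z(x_Z,w_Z,x_Z)\neq0 .$$

Fix $s$ with $s_Y=y_Y$, the coordinate $s_Z$ being arbitrary. Computing in $Y\times Z$, we find that $c(x,y,s)\neq0$ and that $(x,y,s,t)$ is balanced for all $t$. When $t_V=s_V$, the $V$-component of this quadruple is balanced with value $c_V(x_V,y_V,s_V)\neq0$. Hence its $U$-component is balanced for every $t_U$. The quadruple $(x,w,s,t)$ has the same $U$-component, and its $V$-component has a repetition, so it is balanced for all $t$. When $t_Y=y_Y$, its $Y$-component is balanced with value $c_Y(x_Y,w_Y,y_Y)\neq0$. Therefore $(x_Z,w_Z,s_Z,t_Z)$ is balanced for all $s_Z,t_Z$.

The other two positions are treated by the same steps, with the choices in the table. In both cases $c(s,x,y)\ne0$.
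$$\begin{array}{c|c|cc|cc}
\text{quadruple}&s_Y&t_V&V\text{-value}&t_Y&Y\text{-value}\\ \hline
(s,x,y,t)&x_Y&y_V&c_V(s_V,x_V,y_V)&w_Y&1\\
(t,s,x,y)&x_Y&s_V&c_V(s_V,x_V,y_V)&x_Y&1
\end{array}$$
The last column refers to the quadruple with $y$ replaced by $w$. We conclude that $e_{x_Zw_Z}$ is nuclear for $c_Z$. Applying this to the opposite skew set $c(z,y,x)$ shows that $e_{w_Zx_Z}$ is nuclear too. Thus $x_Z\approx w_Z$, and $c_Z$ is basic.
\end{proof}

\subsection{Isomorphisms of products}

\begin{lem}\label{kunneth}
A diagonal automorphism of a product on $X_1\times\cdots\times X_r$, whose function $\gamma$ is $1$ on each of the $r$ layers through a point $o$, is inner.
\end{lem}

\begin{proof}
First let $r=2$, and write points as $yz$, with $o=y_0z_0$. The skew set equals $1$ on $(yz,y'z,y'z')$ and on $(yz,yz',y'z')$, so
$$\gamma(yz,y'z')=\gamma(yz,y'z)\gamma(y'z,y'z')=\gamma(yz,yz')\gamma(yz',y'z').$$
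Put $\eta(x)=\gamma(o,x)$. The identity gives $\eta(yz)=\gamma(yz_0,yz)=\gamma(y_0z,yz)$. Applied to the pair $(yz_0,y'z)$, it then gives $\gamma(yz,y'z)=\eta(y'z)/\eta(yz)$. The same holds in the other direction, so $\gamma(x,x')=\eta(x')/\eta(x)$ throughout.

For $r>2$, induction allows us to make $\gamma$ trivial on $X_1\times\cdots\times X_{r-1}\times\{o_r\}$, using a function $\epsilon$ which does not depend on the last coordinate. The case $r=2$ then applies.
\end{proof}

\begin{thm}\label{UF}
Let the $P_i$ and $P'_j$ be prime, and let
$$\psi\colon\Mat_d(k)\otimes P_1\otimes\cdots\otimes P_r\to\Mat_{d'}(k)\otimes P'_1\otimes\cdots\otimes P'_{r'}$$
be a $g$-semilinear isomorphism. Then $d=d'$ and $r=r'$. There are a permutation $\nu$ and $g$-semilinear isomorphisms $\psi_i\colon P_i\to P'_{\nu(i)}$ such that $\psi\equiv g\otimes\bigotimes\psi_i$, where $g$ acts on $\Mat_d(k)$ entrywise. The permutation is unique, and the $\psi_i$ are unique modulo inner automorphisms.
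\end{thm}

\begin{proof}
Write $P_i=M(X_i,c_i,m_i)$, and similarly for $P_j'$. We may assume that $\psi$ is monomial, with data $(\pi,\gamma)$. The greatest common divisor of the weights is $d$ on one side and $d'$ on the other, so $d=d'$. Transporting by $\pi$ and $g$, we obtain two decompositions $X=\prod X_i=\prod X'_j$ into primes.

Let $L$ be a layer of direction $i$. On $L$ the skew set is $c_i$, and the weights are proportional to $m_i$. For any $j$, Lemma~\ref{box} gives $L=U_0\times V_0$ with $U_0\subseteq X'_j$ and $V_0\subseteq\prod_{l\neq j}X'_l$. Restricting the second decomposition to $L$, and dividing the weights of each factor by their greatest common divisor, we get a factorization of $P_i$. So $U_0$ or $V_0$ is a point. As $|L|\geq2$, the set $U_0$ is not a point for some $j$, and then $L$ lies in a layer of direction $j$. The same holds with the decompositions exchanged. Distinct layers of one decomposition share at most one point, so the two decompositions have the same layers.

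Join two points of $X$ if they lie in a common layer. In this graph, opposite sides of an induced $4$-cycle have the same direction, for either decomposition. Two layers of direction $i$ which differ in a single fixed coordinate contain opposite sides of such a cycle. It follows that all layers of direction $i$ have the same direction $\nu(i)$ in the second decomposition. By symmetry $\nu$ is a bijection. The coordinate $\nu(i)$ is constant along layers of directions other than $i$, so $\pi$ is a product of bijections $X_i\to X'_{\nu(i)}$.

Restricting $(\pi,\gamma)$ to the layers through a point $o$ defines monomial isomorphisms $\psi_i$. (The weights agree, being proportional with greatest common divisor $1$.) The maps $\psi$ and $g\otimes\bigotimes\psi_i$ differ by a diagonal automorphism which is trivial on these layers, and this is inner by Lemma~\ref{kunneth}.

Finally, $\nu$ is determined by $\pi$. If a tensor product of linear monomial automorphisms is inner, then so is each factor, by Lemma~\ref{monomial}(3) and restriction to a layer. This proves uniqueness.
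\end{proof}

\part{Galois actions}\label{P2}

From now on $k$ is the separable closure of $F$, and cochains on $\Gamma$ are locally constant. Theorem~\ref{UF} respects the Galois action only up to inner automorphisms, so we work with actions of this weaker kind and measure how far they are from descent data.

\section{Normal skew matrix algebras}

\begin{defn}
A \textbf{normal algebra} $(M,\varphi)$ is a skew matrix $k$-algebra $M$ with $g$-semilinear automorphisms $\varphi_g$, for $g\in\Gamma$, such that $\varphi_g\varphi_h\equiv\varphi_{gh}$ and each map $g\mapsto\varphi_g(a)$ is locally constant. An \textbf{isomorphism} of normal algebras is a $k$-isomorphism $\psi$ with $\psi\varphi_g\psi^{-1}\equiv\varphi'_g$ for all $g$.
\end{defn}

Tensor products are defined by $\varphi_g\otimes\varphi'_g$. If $M=M(X,c,m)$, then $\Gamma$ acts on $X$ by Lemma~\ref{monomial}.

\begin{rem}\label{cont}
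Continuity is preserved in the choices made below. For a small enough open normal subgroup $\Gamma_0$, the elements $h\in\Gamma_0$ fix all the structure constants involved, and $\varphi_{gh}=\varphi_g\circ h$, where $h$ acts on coefficients. To replace the $\varphi_g$ modulo inner automorphisms, we do so for coset representatives of $\Gamma_0$ and extend by this formula. Also, the linear maps $\varphi_g\varphi_h\varphi_{gh}^{-1}$ and $\psi\varphi_g\psi^{-1}\varphi_g'^{-1}$ are locally constant in $g,h$, so units inducing them can be chosen locally constant.
\end{rem}

\subsection{Factorization}
By Theorem~\ref{UF}, $\Gamma$ permutes the prime factors of a normal algebra. We call the algebra a \textbf{$\Gamma$-prime} if it is a nonempty product of primes (with $d=1$) which are permuted transitively.

\begin{prop}\label{Gprime}
Every normal algebra is isomorphic to a tensor product of $\Mat_d(k)$, with the entrywise action, and $\Gamma$-primes. Two such products are isomorphic only if they have the same $d$. Modulo inner automorphisms, every isomorphism between them is a tensor product of isomorphisms of $\Gamma$-primes, followed by a reordering of the factors.
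\end{prop}

\begin{proof}
Write $\varphi_g\equiv g\otimes\bigotimes\varphi_{g,i}$, with permutation $\nu_g$. By the uniqueness in Theorem~\ref{UF}, $\nu$ is an action and $\varphi_{g,\nu_h(i)}\varphi_{h,i}\equiv\varphi_{gh,i}$. So the product over each orbit is a $\Gamma$-prime. Now factor an isomorphism in the same way. By uniqueness again, its permutation is equivariant, and the product of its components over an orbit is an isomorphism of normal algebras.
\end{proof}

\subsection{Framings}
A \textbf{framed algebra} $T=(M,\varphi,u)$ is a normal algebra with a locally constant choice of units $u_{g,h}\in\nuc{M}$ such that $\varphi_g\varphi_h=\Inn(u_{g,h})\varphi_{gh}$. A locally constant family of nuclear units $v_g$ defines the \textbf{modification} $T^v$, in which $\varphi_g$ and $u_{g,h}$ are replaced by
$$\Inn(v_g)\varphi_g\qquad\text{and}\qquad v_g\varphi_g(v_h)u_{g,h}v_{gh}^{-1}.$$
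We have $(T^v)^{v'}=T^{v'v}$. Write $T\simeq T'$ if some $k$-isomorphism carries $T$ to a modification of $T'$. This is an equivalence relation, compatible with tensor products. An inner automorphism $\Inn(w)$ carries $T$ to its modification by $v_g=w\varphi_g(w)^{-1}$.

The \textbf{Teichm\"uller cocycle} $\tau=\tau(T)$, with values in $k^\times$, is defined by
\begin{equation}\label{tau}
\varphi_g(u_{h,l})u_{g,hl}=\tau_{g,h,l}\,u_{g,h}u_{gh,l}.
\end{equation}
The usual computation for group kernels \cite{EM1} shows that $\tau$ is a $3$-cocycle, unchanged by modification. It is multiplicative on tensor products. The other framings of $(M,\varphi)$ are $bT=(M,\varphi,bu)$, where $b$ is a $2$-cochain with values in $k^\times$, and $\tau(bT)=\delta b\cdot\tau(T)$. So the class
$$t(M,\varphi)=[\tau]\in H^3(F,\Gm)$$
is an invariant of the normal algebra. If $b$ is a coboundary, then $bT$ is a modification of $T$ by scalars.

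An automorphism $\psi$ of $(M,\varphi)$ carries $T$ to $bT^v$ for some $b$ and $v$. Comparing Teichm\"uller cocycles shows that $b$ is a cocycle. Since $v$ is determined up to scalars, $\omega(\psi)=[b]\in\Br(F)$ is well defined. The map $\omega$ is a homomorphism, does not depend on $u$, and vanishes on inner automorphisms. Its image is the \textbf{stabilizer} $S(M,\varphi)$. By construction,
\begin{equation}\label{stab}
bT\simeq T\quad\Longleftrightarrow\quad b\text{ is a cocycle and }[b]\in S(M,\varphi).
\end{equation}
In particular the stabilizer is also an invariant of the normal algebra.

\subsection{Descent}
A semiassociative $F$-algebra $A$ gives the framed algebra $T(A)=(k\otimes A,\,g\otimes1,\,1)$, whose Teichm\"uller cocycle is $1$.

\begin{lem}\label{descent}
\begin{enumerate}
\item $T(A)\simeq T(A')$ if and only if $A\cong A'$.
\item If $\tau(T)=1$, then $T\otimes T(\Mat_f(F))\simeq T(A)$ for some $f$ and $A$.
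\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $\psi$ carries $T(A)$ to $T(A')^v$. Then $v$ is a $1$-cocycle in the units of $k\otimes\nuc{A'}$. Hilbert's Theorem~90 holds for the unit group of any finite dimensional associative algebra \cite[Chapter~X, \S1]{Se}, so $v_g=w^{-1}g(w)$ for some unit $w$. Then $\Inn(w)\psi$ is equivariant, and restricts to an isomorphism $A\to A'$. The converse is clear.

(2) Let $u$ factor through $G\times G$, for a finite quotient $G$ of $\Gamma$. Index the matrix units of $\Mat_f(k)$ by $G$, and put $v_g=\sum_{l\in G}u_{g,l}^{-1}\otimes E_{gl,l}$. By \eqref{tau},
$$v_g\varphi_g(v_h)=\sum_l\big(\varphi_g(u_{h,l})u_{g,hl}\big)^{-1}\otimes E_{ghl,l}=v_{gh}u_{g,h}^{-1}.$$
So the modification by $v$ has framing $1$, and its automorphisms form a continuous semilinear action of $\Gamma$. The invariant algebra $A$ is a form of a skew matrix algebra, hence semiassociative.
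\end{proof}

A normal algebra is \textbf{split} if $\Gamma$ acts trivially on $X$. A tensor product is split if and only if all of its factors are.

\begin{lem}\label{split}
\begin{enumerate}
\item A normal algebra is split if and only if it is isomorphic to $k\otimes B$ for a skew matrix $F$-algebra $B$.
\item If $B,B'$ are skew matrix $F$-algebras and $bT(B)\simeq T(B')$, then $b$ is a coboundary. In particular, a split normal algebra has trivial stabilizer.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The algebra $k\otimes B$ is split, since $\Gamma$ fixes the diagonal idempotents. Conversely, take the $\varphi_g$ monomial with $\pi=1$, and fix $o\in X$. Modulo inner automorphisms we may assume that $\varphi_g$ fixes all the $e_{ox}$. Then $\varphi_g\varphi_h\varphi_{gh}^{-1}$ is an inner diagonal automorphism fixing the $e_{ox}$, so it is the identity. Thus $\varphi$ is an action. Each line $ke_{xy}$ contains a nonzero invariant vector, so the invariant algebra is a skew matrix $F$-algebra.

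(2) Let $\psi$ carry $bT(B)$ to $T(B')^v$. Changing $\psi$ by an inner automorphism, we may assume that it takes some diagonal matrix unit of $B$ to a diagonal matrix unit $e$ of $B'$. Both are fixed by $\Gamma$, so $v_g$ commutes with $e$, and $v_ge=\epsilon_ge$ for a scalar $\epsilon_g$. Multiplying $b_{g,h}=v_g\,g(v_h)\,v_{gh}^{-1}$ by $e$ gives $b=\delta\epsilon$.
\end{proof}

\section{The monoid in terms of primes}\label{sec:monoid}

Let $\PP$ be the set of isomorphism classes of nonsplit $\Gamma$-primes, and $\PP_0$ that of the split ones. Write $t_p$ and $S_p$ for the invariants of $p$, and define $\HH$ and $S_\nn$ by \eqref{HS}. We will see in Part~\ref{P3} that $\PP$ is labeled as in the introduction.

Fix a framed algebra $T_p$ for each $p\in\PP\cup\PP_0$. For $p\in\PP_0$ we take $T_p=T(B_p)$, with $B_p$ a skew matrix $F$-algebra. For these $p$ we have $\tau(T_p)=1$ and $S_p=0$.

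\begin{prop}\label{nf}
Every framed algebra is equivalent to a \textbf{normal form}
$$b\cdot T(\Mat_d(F))\otimes\bigotimes_{p\in\PP\cup\PP_0}T_p^{\otimes n_p}.$$
Two normal forms are equivalent if and only if they have the same $d$ and $\nn$, and the quotient of their cochains is a cocycle with class in $S_\nn$.
\end{prop}

\begin{proof}
Existence, and the uniqueness of $d$ and $\nn$, follow from Proposition~\ref{Gprime}. By \eqref{stab} it remains to compute the stabilizer of the product. By the same proposition, its automorphisms are generated by inner automorphisms, permutations of identical factors, and automorphisms of single factors. A permutation of identical factors preserves $\varphi$ and $u$, so $\omega$ vanishes on it. An automorphism of a factor has the same $\omega$ on the factor and on the product. So the stabilizer is $S_\nn$.
\end{proof}

\begin{thm}\label{structure}
For every field $F$, we have $\Brsa(F)\cong\coprod_{\nn\in\HH}\Br(F)/S_\nn$. The component $\nn=0$ consists of the classes of central simple algebras.
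\end{thm}

\begin{proof}
To a semiassociative algebra $A$ attach the pair $(\nn,b)$ from a normal form of $T(A)$, keeping only the multiplicities of the nonsplit primes. Since $\tau(T(A))=1$,
\begin{equation}\label{constraint}
\delta b\cdot\prod_{p\in\PP}\tau(T_p)^{n_p}=1 .
\end{equation}
In particular $\nn\in\HH$. Every pair satisfying \eqref{constraint} occurs, by Lemma~\ref{descent}(2). By Lemma~\ref{split}, the normal forms of skew matrix $F$-algebras are precisely those with only split primes and with $b$ a coboundary. So by Proposition~\ref{nf} and Lemma~\ref{descent}(1), $A\sim A'$ if and only if $\nn=\nn'$ and $[b/b']\in S_\nn$.

The kernel $\Lambda$ of the map $\Z^{(\PP)}\to H^3(F,\Gm)$, $p\mapsto t_p$, is a subgroup of a free abelian group, hence free. Choose a solution $b_\nn$ of \eqref{constraint} for each $\nn$ in a basis of $\Lambda$, and extend multiplicatively. Then $A\mapsto(\nn,[b/b_\nn])$ induces the required isomorphism. The normal forms with no primes at all correspond to the forms of $\Mat_d(k)$, which gives the last assertion.
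\end{proof}

\section{Underlying algebras}

Write the atoms of a semiassociative algebra $A$ as $\Mat_{r_i}(D_i)$, with $D_i$ division algebras. The \textbf{capacity} of $A$ is $\capa(A)=\gcd(r_i)$. For a skew matrix $F$-algebra $B$ this is the greatest common divisor of the weights. Since $\sigma$ is multiplicative and the atoms of $B$ are matrix algebras over $F$, we have $\capa(A\otimes B)=\capa(A)\capa(B)$.

\begin{lem}\label{cancel}
If $f$ divides $\capa(A)$, then $A\cong A'\otimes\Mat_f(F)$ for a semiassociative algebra $A'$, which is unique up to isomorphism.
\end{lem}

\begin{proof}
The $r_i$ are the multiplicities of the indecomposable summands of $N=\nuc{A}$ as a right $N$-module. So $N\cong(eN)^f$ for an idempotent $e$, which is unique up to conjugacy. This provides $f\times f$ matrix units in $N$, and then $A\cong eAe\otimes\Mat_f(F)$ as for associative rings (cf.\ \cite[Proposition~18.1]{BHMRV}). Any such factorization arises in this way. Over $k$, the idempotent $e$ is conjugate to a sum of diagonal matrix units, so $eAe$ is a form of a skew matrix algebra.
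\end{proof}

\begin{proof}[Proof of Theorem~\ref{under}]
Using the normal form, write $T(A)\simeq T\otimes T(B_1)$, where $T$ has no split primes and $B_1$ is a product of algebras $B_p$. Then $\capa(B_1)=1$ and $\tau(T)=1$. By Lemma~\ref{descent}, $A\otimes\Mat_f(F)\cong C\otimes B_1$ for some $f$ and some $C$ with no split primes. Hence $\capa(C)=f\capa(A)$. Write $C=A_0\otimes\Mat_{\capa(C)}(F)$ and cancel $\Mat_f(F)$, by Lemma~\ref{cancel}. This gives
$$A\cong A_0\otimes B,\qquad B=\Mat_{\capa(A)}(F)\otimes B_1,$$
where $A_0$ has capacity $1$ and no split primes. A skew matrix factor of degree greater than $1$ would contribute either a split prime or capacity, so $A_0$ is minimal. Conversely, the decomposition shows that every minimal algebra has capacity $1$ and no split primes.

Let $A_0\sim A_0'$ be minimal. By the proof of Theorem~\ref{structure}, their normal forms can be chosen to differ at most in the numbers $d,d'$. So $A_0\otimes\Mat_{d'}(F)\cong A_0'\otimes\Mat_d(F)$. Comparing capacities gives $d=d'$, and then $A_0\cong A_0'$. Thus a class has just one minimal member. Finally, $A$ determines the degree and the split primes of $B$, hence its normal form, hence $B$.
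\end{proof}

\part{The invariants of primes}\label{P3}

It remains to count the nonsplit $\Gamma$-primes with given invariants. We show that admissibility of the stabilizer is the only restriction.

\section{Stabilizers}

Let $(M,\varphi)$ be a normal algebra, with $M=M(X,c,m)$. The support $R\subseteq X^3$ of $c$ is stable under $\Gamma$. Let $C(R)$ be the abelian group with generators $[x,y]$ and relations
$$[x,y]+[y,z]=[x,z]\qquad\text{for }(x,y,z)\in R .$$
Let $H(R)$ be the kernel of the map $C(R)\to\Z[X]$, $[x,y]\mapsto y-x$. Fixing $o\in X$, we obtain a $2$-cocycle with values in $H(R)$,
$$\xi_{g,h}=[o,go]+[go,gho]-[o,gho].$$

\begin{prop}\label{admissible}
The image under $\omega$ of the automorphisms of $(M,\varphi)$ which act trivially on $X$ is $S(H(R),\xi)$. Consequently $S(M,\varphi)$ is admissible.
\end{prop}

\begin{proof}
Take the $\varphi_g$ monomial, so that each $u_{g,h}$ is a combination of the $e_{xx}$. The diagonal automorphisms of $M$ are the homomorphisms $\gamma\colon C(R)\to k^\times$, and conjugation by $\varphi_g$ is the natural action $\gamma\mapsto g\gamma$. Every $\chi\colon H(R)\to k^\times$ extends to such a homomorphism, by
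$$\gamma(x,y)=\chi([o,x]+[x,y]-[o,y]).$$
By Lemma~\ref{monomial}(3), $\gamma$ is inner exactly when it is trivial on $H(R)$. So, modulo inner automorphisms, the automorphisms in question are given by this formula with $\chi\in\Hom_\Gamma(H(R),k^\times)$. For such $\chi$,
$$\frac{g\gamma}{\gamma}(x,y)=\frac{v_g(x)}{v_g(y)},\qquad\text{where}\quad v_g(x)=\chi([o,go]+[go,x]-[o,x]),$$
and $v_g\cdot gv_h\cdot v_{gh}^{-1}$ is the constant $\chi(\xi_{g,h})$. The automorphism $\gamma$ fixes $u$, and carries $\varphi_g$ to $\Inn(v_g^{-1})\varphi_g$. Therefore $\omega(\gamma)=\chi_*(\xi)$.

These automorphisms have finite index in the full group. Among them, those for which $\chi$ kills the torsion subgroup of $H(R)$ again have finite index. So $S(M,\varphi)$ contains $S(H(R)/\mathrm{torsion},\xi)$ with finite index.
\end{proof}

\section{Realization}

\begin{thm}\label{realize}
Suppose $F$ is not separably closed. For every $t\in H^3(F,\Gm)$ and every admissible $S$, there are exactly $\kappa$ classes $p\in\PP$ with $t_p=t$ and $S_p=S$.
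\end{thm}

By Remark~\ref{cont}, a normal algebra is determined by a finite Galois extension and finitely many elements of $k$. So there are at most $\kappa$ classes. The rest of this section constructs $\kappa$ of them.

Write $S=S(L,\xi)+\langle\alpha_1,\dots,\alpha_r\rangle$, with $L$ a lattice. Choose a finite Galois extension $E\neq F$, with group $G$ of order $n$, such that $L$ is a $G$-module and $\xi$, $t$ and the $\alpha_i$ are inflated from $H^2(G,L)$, $H^3(G,E^\times)$ and $H^2(G,E^\times)$. Put $\Pi=(\Z/n)^r$ and $\hat G=G\times\Pi$. We let $\Pi$ act trivially on $L$ and $E$, and let $\Gamma$ act through $G$.

\subsection{The support}
Let $\mathcal{E}$ be the direct product of $\Pi$ with the extension of $G$ by $L$ of class $\xi$. Being finitely presented, $\mathcal{E}$ is the fundamental group of a finite connected simplicial complex. By subdividing, we may take it to have arbitrarily many vertices, and at least two. Let $Y$ be the covering corresponding to $L$, and $X$ its set of vertices. Then $\hat G$ acts freely on $X$, and adjacent vertices lie in different orbits. Below, ``orbit'' means $\hat G$-orbit unless stated otherwise.

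Order the orbits. Consider the pairs $(x,y)$ at distance at least $2$ in $Y$ for which the orbit of $x$ does not exceed that of $y$. For each of them choose a neighbor $z$ of $x$ which is closer to $y$. As the action is free, this can be done equivariantly. Let $R$ consist of:
\begin{enumerate}
\item[(i)] the triples $(x,x,y)$ and $(x,y,y)$;
\item[(ii)] the triples whose entries span a simplex of $Y$;
\item[(iii)] the triples $(x,y,x)$, with $x,y$ in different orbits;
\item[(iv)] the chosen triples $(x,z,y)$.
\end{enumerate}
This set is $\hat G$-stable, and
\begin{equation}\label{zeros}
(x,y,x)\notin R\quad\Longleftrightarrow\quad x\neq y\text{ and }x,y\text{ are in the same orbit}.
\end{equation}

In $C(R)$, each generator $[x,y]$ at distance at least $2$ is eliminated by exactly one relation. Either (iv) expresses it by pairs at smaller distance, or (iii) expresses it as $-[y,x]$, to which (iv) applies. The remaining relations present the simplicial $1$-chains of $Y$ modulo boundaries. Hence $H(R)=H_1(Y)=L$ as $G$-modules.

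Fix $o\in X$. The element $[o,go]$ is represented by a path from $o$ to $go$, and this path determines a lift $\tilde g\in\mathcal{E}$ of $g$. The cycle $[o,go]+[go,gho]-[o,gho]$ corresponds to $\tilde g\,\tilde h\,\widetilde{gh}^{-1}\in L$. So the class attached to $R$ in Proposition~\ref{admissible} is $\xi$.

\subsection{The algebra}
We use normalized homogeneous cochains of $G$. These are equivariant functions $G^{q+1}\to E^\times$ which equal $1$ when two consecutive arguments coincide. A cocycle $a$ corresponds to the inhomogeneous cocycle $a(1,g,gh,\dots)$. Choose a $3$-cocycle $a$ representing $-t$, $2$-cocycles $b_i$ representing $\alpha_i$, and $1$-cochains $\epsilon_i$ with $\delta\epsilon_i=b_i^n$.

Fix an equivariant map $X\to\hat G$ sending $o$ to $1$, and pull these cochains back to $X$ through the $G$-coordinate. Let $\iota_i(x)\in\{0,\dots,n-1\}$ be the $i$th coordinate of $x$ in $\Pi$. Put $j_i(x,y)=1$ if $\iota_i(y)<\iota_i(x)$, and $j_i(x,y)=0$ otherwise.

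Let $w$ be a $\hat G$-equivariant function, with values in $E^\times$, on the pairs of points in different orbits. It will be specified later. Define $\rho(x,y,z)$ to be $w(x,y)$ on the triples (iii), $1$ on the rest of $R$, and $0$ outside $R$. Then
$$c(x,y,z)=\rho(x,y,z)\;a(o,x,y,z)\prod_{i=1}^r b_i(x,y,z)^{\iota_i(x)}\,\epsilon_i(y,z)^{-j_i(x,y)}$$
is a skew set with support $R$. Let $M$ be its skew matrix algebra over $k$.

\begin{lem}\label{isprime}
The skew set $c$ is basic, and $M$ is prime.
\end{lem}

\begin{proof}
Write $x\perp y$ if $c(x,y,x)=0$; this relation is described by \eqref{zeros}. Suppose $x\approx y$ and $x\neq y$. Then $x,y$ lie in different orbits. Also $x\perp z$ if and only if $y\perp z$, by the proof of Lemma~\ref{monomial}(1). This fails for $z\neq x$ in the orbit of $x$. So $c$ is basic, and the weights are all $1$.

Suppose $c$ is equivalent to a product on $U\times V$, with $|U|,|V|\geq2$. Two points are related by $\perp$ if and only if they are so in some coordinate. Some pair is related, so we may assume that $x\perp x'$ in $U$. Then $(x,z)\perp(x',z')$ for all $z,z'\in V$, so $\{x\}\times V$ lies in one orbit. Hence $z\perp z'$ for all distinct $z,z'\in V$. Now any two points with different $V$-coordinates are in the same orbit, so there is only one orbit, a contradiction.
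\end{proof}

\subsection{The Teichm\"uller class}
All factors of $c$ other than $a(o,x,y,z)$ are $\Gamma$-equivariant. Define
$$\varphi_g(\lambda e_{xy})=g(\lambda)\,a(o,go,gx,gy)^{-1}e_{gx,gy},\qquad u_{g,h}=\sum_x a(o,go,gho,x)\,e_{xx}.$$
We apply the identity $\delta a=1$ three times. At $(o,go,gx,gy,gz)$ it says that $\varphi_g$ is multiplicative. At $(o,go,gho,x,y)$ it says that $\varphi_g\varphi_h=\Inn(u_{g,h})\varphi_{gh}$. At $(o,go,gho,ghlo,x)$ it says that
$$\tau_{g,h,l}=a(o,go,gho,ghlo)^{-1}.$$
So $(M,\varphi)$ is a $\Gamma$-prime with class $t$. It is nonsplit because $G\neq1$ acts freely on $X$.

\subsection{The stabilizer}

\begin{lem}\label{shift}
The $i$th standard generator $s$ of $\Pi$ is induced by an automorphism $\psi$ of $(M,\varphi)$ with $\omega(\psi)=-\alpha_i$.
\end{lem}

\begin{proof}
Omit the index $i$, and let $\theta$ be the indicator function of $\iota(x)=n-1$. Then
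$$\iota(sx)=\iota(x)+1-n\theta(x),\qquad j(sx,sy)=j(x,y)+\theta(y)-\theta(x).$$
Put $\eta(x,y)=\epsilon(x,y)^{\theta(x)}$. Using $b^n=\delta\epsilon$, we get on $R$
$$\frac{c(sx,sy,sz)}{c(x,y,z)}=b(x,y,z)^{1-n\theta(x)}\epsilon(y,z)^{\theta(x)-\theta(y)}=\frac{b}{\delta\eta}(x,y,z).$$
Since $b$ is the coboundary of $(x,y)\mapsto b(o,x,y)$, the linear map
$$\psi(e_{xy})=\eta(x,y)\,b(o,x,y)^{-1}e_{sx,sy}$$
is an automorphism of $M$. The function $\eta$ is $\Gamma$-equivariant, and $a,b$ are invariant under $s$ in each argument. So $\psi$ fixes $u$, and $\psi\varphi_g\psi^{-1}\varphi_g^{-1}$ is the diagonal automorphism given by
$$\frac{b(go,x,y)}{b(o,x,y)}=\frac{b(o,go,x)}{b(o,go,y)}.$$
This is $\Inn(v_g)$ for $v_g=\sum b(o,go,x)e_{xx}$. Finally $v_g\varphi_g(v_h)v_{gh}^{-1}=b(o,go,gho)$, so $\omega(\psi)=-\alpha_i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{realize}]
If $F$ is finite, then $\Br(F)=0$ and there is no condition on the stabilizer. Taking $w=1$ and letting $|X|$ grow gives infinitely many classes. So assume that $F$ is infinite.

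For $x,y$ in different orbits, put
$$q(x,y)=c(x,y,x)/c(y,x,y).$$
This is invariant under equivalence of skew sets, and equals $w(x,y)/w(y,x)$ times a nonzero constant independent of $w$. The equivariant $E$-valued functions $w$ form a finite dimensional $F$-space $W$, with one copy of $E$ for each orbit of pairs. By linear independence of the elements of $G$, the evaluations $w(x,y)$, one for each $\Pi$-orbit of pairs, are independent linear coordinates on $k\otimes W$. The pairs $(x,y)$ and $(y,x)$ lie in different $\Pi$-orbits. Hence each $q(x,y)$ is a nonconstant rational function of $w$, and pairs in different $\Pi$-orbits give different functions.

Fewer than $|F|$ nonzero polynomials over $k$ are simultaneously nonzero at some point of $W$, as one sees by choosing the coordinates one at a time. So, given $\Omega\subseteq k$ with $|\Omega|<|F|$, we can choose a nowhere vanishing $w$ such that $q$ avoids $\Omega$ and takes different values at pairs in different $\Pi$-orbits.

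Let $\pi$ be the permutation of $X$ induced by an automorphism of $(M,\varphi)$. It preserves the relation \eqref{zeros} and the function $q$. So for $x,y$ in different orbits, $(\pi x,\pi y)=(sx,sy)$ for some $s\in\Pi$. Since the action is free and there are at least two orbits, $s$ does not depend on the pair, and $\pi\in\Pi$. By Lemma~\ref{shift} and Proposition~\ref{admissible},
$$S(M,\varphi)=S(L,\xi)+\langle\alpha_1,\dots,\alpha_r\rangle=S .$$

The finite set of values of $q$ is an isomorphism invariant of $M$. If the construction gave fewer than $|F|$ classes, we could take $\Omega$ to be the union of their sets of values and obtain a further class. So it gives $|F|=\kappa$ classes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $F$ is separably closed, then $\PP$ is empty and $\Br(F)=0$, so Theorem~\ref{structure} applies directly. Otherwise, combine it with Proposition~\ref{admissible} and Theorem~\ref{realize}.
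\end{proof}

\section{Consequences}

Throughout this section $F$ is not separably closed.

\begin{cor}\label{order}
Every element of $\Brsa(F)$ outside $\Br(F)$ has infinite order, and such elements exist. The identity is the only idempotent. The monoid is cancellative if and only if $\Br(F)=0$.
\end{cor}

\begin{proof}
The monoid $\HH$ is a nonzero submonoid of a free commutative monoid, which gives the first two assertions. If $\Br(F)=0$ then $\Brsa(F)\cong\HH$. If $0\neq\alpha\in\Br(F)$, then some $p$ has the label $(0,\langle\alpha\rangle)$, and multiplication by $\alpha$ fixes the element $(p,0)$.
\end{proof}

\begin{cor}\label{krull}
The quotient $\Brsa(F)/\Br(F)\cong\HH$ is a Krull monoid with divisor class group $H^3(F,\Gm)$. It is free if and only if $H^3(F,\Gm)=0$.
\end{cor}

\begin{proof}
Being a kernel, $\HH$ is saturated in $\mathbb{N}^{(\PP)}$. Each $p$ is the greatest common divisor of $p+q$ and $p+q'$, where $q,q'$ are distinct primes of class $-t_p$. So the inclusion is a divisor theory. The group generated by $\HH$ is the kernel of the surjection $\Z^{(\PP)}\to H^3(F,\Gm)$, which identifies the class group. A Krull monoid with no nontrivial units is free exactly when its class group vanishes. (See \cite[Chapter~2]{GHK} for these notions.)
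\end{proof}

\begin{cor}
Let $F'$ be another field which is not separably closed. Then $\Brsa(F)\cong\Brsa(F')$ if and only if the two fields have the same $\kappa$, the groups $H^3(F,\Gm)$ and $H^3(F',\Gm)$ are isomorphic, and some isomorphism $\Br(F)\to\Br(F')$ matches the admissible subgroups.
\end{cor}

\begin{proof}
These data determine the monoid, by Theorem~\ref{main}. Conversely, they are recovered from its cardinality, the class group of Corollary~\ref{krull}, the group of units, and the stabilizers of elements in that group.
\end{proof}

\begin{exmpl}
Suppose $H^3(F,\Gm)=0$, as holds for finite, local and global fields \cite[Chapters~VI--VIII]{NSW}. Then $\Brsa(F)$ is obtained from $\Br(F)$ by adjoining $\kappa$ commuting generators $p$ for each admissible $S$, subject only to $\alpha p=p$ for $\alpha\in S$. The group $S(L,\xi)$ is killed by the order of $\xi$, so over a local field the admissible subgroups are the finite ones. We obtain the following.
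\begin{enumerate}
\item $\Brsa(\mathbb{F}_q)$ is free commutative of rank $\aleph_0$.
\item $\Brsa(\mathbb{R})$ is the commutative monoid generated by the class $h$ of the quaternions and two families $x_i,y_i$, each of cardinality $2^{\aleph_0}$, subject to $h^2=1$ and $hy_i=y_i$.
\item All nonarchimedean local fields have the same monoid. It is obtained from $\mathbb{Q}/\Z$ by adjoining, for each $n\geq1$, a family of $2^{\aleph_0}$ generators with stabilizer $\frac1n\Z/\Z$.
\end{enumerate}
\end{exmpl}

\begin{exmpl}
For $F=\mathbb{C}((x))((y))((z))$ we have $\Gamma=\hat\Z^3$ and $H^3(F,\Gm)=H^3(\hat\Z^3,\mathbb{Q}/\Z)=\mathbb{Q}/\Z$. So factorization in $\Brsa(F)$ is not unique, even modulo the Brauer group.
\end{exmpl}

\begin{rem}
In the arXiv version of \cite{BHMRV}, Corollary~20.4 produces elements of infinite order when $\Br(F)\neq0$, from an algebra with $\sigma(A)=F\oplus C$ and $C$ a nonsplit central simple algebra. Such an algebra does not exist, contrary to Proposition~17.1 there. Indeed, let $C_1,C_2$ be distinct $F$-central atoms of $A$, lifted to the nucleus, with identity elements $e_1,e_2$. Extending scalars shows that $e_1Ae_2$ has dimension $\deg C_1\deg C_2$. It is a module over $C_1\otimes C_2^{\mathrm{op}}$, whose degree is the same number, so this algebra splits. Thus all central atoms of $A$ are Brauer equivalent. We have not used that proposition, and Corollary~\ref{order} shows that the assertion about elements of infinite order is true.
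\end{rem}

\end{document}
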